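\documentclass[prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ab}{\bar{\mathcal{A}}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{Determining the weak phase $\gamma$ from $B\to\eta^{(\prime)}K$\\ with arbitrary isoscalar amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the weak phase $\gamma$ can be obtained from $B\to\eta K,\eta'K$ with no assumption on the $\Delta I=0$ amplitudes. The existing method for these modes assumes top-quark dominance and a universal ratio of color-suppressed to color-allowed trees. Both assumptions are removed, and the equations are solved to all orders in the tree-to-penguin ratio. The only hadronic inputs are one real condition on the sizes of the isovector tree amplitudes, available from semileptonic decays, and the isovector penguin correction. We prove that some condition of this kind is necessary, and give two ways of extracting the electroweak penguin correction from the same modes. In the isospin limit, isoscalar new physics with any phases leaves the extracted $\gamma$ unchanged. The $\eta^{(\prime)}K$ data are not yet sufficient. The method also applies to $B\to\omega K$, where one of the discrete solutions is $\gamma=(64\pm17_{\rm exp}\pm14_{\rm th})^\circ$.
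\end{abstract}
\maketitle

\section{Introduction}

The phase $\gamma$ of the Cabibbo-Kobayashi-Maskawa (CKM) matrix is now known from tree-level decays, $\gamma=(62.8\pm2.6)^\circ$ \cite{LHCb}. A second determination from charmless $b\to s$ transitions tests the Standard Model (SM), provided that a disagreement cannot be blamed on hadronic assumptions. The hadronic amplitudes are usually computed in QCD factorization \cite{BN} or related by flavor SU(3) symmetry \cite{GHLR}.

The SU(3) approach is under strain. A recent fit to all two-pseudoscalar modes, including $\eta$ and $\eta'$, disagrees with the SU(3) limit of the SM by $4.1\sigma$ \cite{anom}. The ratio of color-suppressed to color-allowed trees in the $\pi$ and $K$ modes is found to be $|\mathcal C/\mathcal T|=0.85\pm0.12$, against about $0.2$ in factorization. Fits that allow SU(3) breaking \cite{Fang} have to parameterize it. Methods that use few modes and do not depend on these disputed quantities are therefore valuable.

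Several such methods exist for $\pi K$. The modes $\pi^\mp K^\pm$ and $\pi^\pm K^0$ give a bound on $\gamma$ \cite{FM}. They determine it if the tree amplitude is supplied, for example from semileptonic decays, and rescattering is under control \cite{F96,GR98}. Buras and Fleischer showed that for the neutral $\pi K$ modes the mixing-induced CP asymmetry of $\pi^0K_S$ accounts for rescattering completely, with SU(3) fixing the $I=3/2$ amplitude \cite{BF}. For pairs of vector mesons, where several helicity amplitudes interfere, Atwood and Soni isolated the tree phase with isospin combinations of charged and neutral decays \cite{AS}.

Early methods using $\eta^{(\prime)}K$ connected these modes to $\pi K$ and $\pi\pi$ through SU(3) \cite{GR96,AD}. Zhou \cite{Zhou} showed that the four $\eta^{(\prime)}K$ modes suffice, and we know of no later method restricted to them. His result, at first order in the tree-to-penguin ratios, is
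\begin{equation}
\tan\gamma\simeq\frac{1}{r\,\Delta R'}\left[(r-\cos\varphi)\frac{S'-\sin2\beta}{\cos2\beta}-a_0'\sin\varphi\right].
\label{zhou}
\end{equation}
Here $1+\Delta R'$ is the ratio of neutral to charged $\eta'K$ widths, and $S'$, $a_0'$ are the CP asymmetries of $\eta'K_S$. The ratio $re^{i\varphi}=\mathcal C/(\mathcal T+\mathcal C)$ is assumed to be the same for $\eta$ and $\eta'$. The penguins are taken to have no weak phase, and the color-suppressed electroweak penguin is dropped. Since $r\Delta R'$ is of order $10^{-2}$, small violations of these assumptions are strongly amplified.

In this paper we determine $\gamma$ from the same modes using only the difference between charged and neutral amplitudes. The gains over Ref.~\cite{Zhou} are the following.
\begin{itemize}
\item The neutral amplitudes are arbitrary. Nothing is assumed about $\mathcal C$, up and charm penguins, singlet penguins or isoscalar new physics.
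\item The solution is exact. This matters for $\eta K$, where the tree-to-penguin ratio is about $0.4$.
\item The input is minimal, in the sense that we find exactly which values of $\gamma$ survive when it is withheld.
\item The color-suppressed electroweak penguin is included, and can be fixed without an external value of $\mathcal C/\mathcal T$.
\end{itemize}
We borrow the use of the mixing-induced asymmetry from Ref.~\cite{BF} and the semileptonic normalization from Ref.~\cite{GR98}. Those methods need the absolute size of a tree amplitude, whereas our main result needs only a ratio. The gain is in the assumptions required; the precision does not approach that of tree-level decays.

Section II derives the method and its uncertainties. Section III applies it to present data, Section IV treats new physics, and Section V concludes.

\section{Determining $\gamma$ from isospin differences}

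Let $X$ be an isoscalar meson: $\eta$, $\eta'$ or $\omega$. We denote the amplitudes of $\bar B^0\to X\bar K^0$ and $B^-\to XK^-$ by $\Ab_0$ and $\Ab_c$, and their CP conjugates by $\A_0$ and $\A_c$. These four form what we call a doublet. By unitarity each amplitude is a combination of $\lambda_u$ and $\lambda_c$, where $\lambda_p=V_{pb}V_{ps}^*$. We take $\lambda_c$ real, so that $\arg\lambda_u=-\gamma$ to better than $0.1^\circ$. Then
\begin{align}
\Ab_0&=P+Ue^{-i\gamma}, & \Ab_c&=\Ab_0+T(e^{-i\gamma}-q),\nonumber\\
\A_0&=P+Ue^{i\gamma}, & \A_c&=\A_0+T(e^{i\gamma}-q),
\label{amp}
\end{align}
with complex, CP-even $P$, $U$, $T$ and $q$. For $T\neq0$ this is only a parameterization.

The physical content comes from isospin. The state $XK$ has $I=1/2$, so a $\Delta I=0$ operator contributes equally to the charged and neutral modes. It enters $P$ and $U$, but not $T$ or $q$. The amplitude $T$ consists of the color-allowed tree and power-suppressed terms such as annihilation. The product $Tq$ contains the color-suppressed electroweak penguin and isospin violation in the QCD penguin.

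We write $t=|T|$. When two doublets appear together, unprimed quantities refer to $\eta K$ and primed ones to $\eta'K$. The decomposition in Ref.~\cite{Zhou} is the special case
\begin{equation}
q=q'=0,\qquad t=\sqrt2\,t',\qquad U/T=U'/T'.
\label{old}
\end{equation}
Equation~(\ref{zhou}) is used there together with the last of these conditions, which is the one we discard.

Each doublet has five observables. Two are the CP-averaged widths $N_0$ and $N_c$, which we quote as branching ratios rescaled to the $B^0$ lifetime, in units of $10^{-6}$. With the direct asymmetries $a_0$ and $a_c$ they fix four moduli,
\begin{align}
\bar x^2&\equiv|\Ab_0|^2=N_0(1+a_0), & \bar y^2&\equiv|\Ab_c|^2=N_c(1+a_c),\nonumber\\
x^2&\equiv|\A_0|^2=N_0(1-a_0), & y^2&\equiv|\A_c|^2=N_c(1-a_c).
\end{align}
The fifth is the mixing-induced asymmetry of $XK_S$,
\begin{equation}
S=\sqrt{1-a_0^2}\,\sin(2\beta+2\psi),\qquad
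\frac{\Ab_0}{\A_0}\equiv\frac{\bar x}{x}e^{-2i\psi}.
\label{S}
\end{equation}
As in Ref.~\cite{Zhou}, we take $\beta$ from $B\to J/\psi K_S$. Then $S$ fixes $\psi$ modulo $\pi$ up to the sign of $\cos(2\beta+2\psi)$, and the statements below hold for either sign. We assume $x\bar x\sin\gamma\ne0$ and abbreviate $m=y^2-x^2$, $\bar m=\bar y^2-\bar x^2$. The data are collected in Table~\ref{data}.

\begin{table}[htb]
\begin{ruledtabular}
\begin{tabular}{cccc}
 & $\eta K$ & $\eta'K$ & $\omega K$\\ \hline
Br$(XK^0)$ & $1.23^{+0.27}_{-0.24}$ & $66\pm4$ & $4.8\pm0.4$\\
Br$(XK^\pm)$ & $2.4\pm0.4$ & $70.4\pm2.5$ & $6.5\pm0.4$\\
$a_c$ & $-0.37\pm0.08$ & $0.004\pm0.011$ & $-0.02\pm0.04$\\
$a_0$ & & $0.05\pm0.04$ & $0.04\pm0.14$\\
$S$ & & $0.63\pm0.06$ & $0.71\pm0.21$
\end{tabular}
\end{ruledtabular}
\caption{Branching ratios in units of $10^{-6}$ and CP asymmetries \cite{PDG,HFLAV}. The last two rows are BaBar--Belle averages. We know of no measurement of these two quantities for $\eta K_S$.}
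\label{data}
\end{table}

We first eliminate $P$, $U$ and the phase of $T$. For any trial $\gamma$, every pair $(\Ab_0,\A_0)$ is realized by
\begin{equation}
U=\frac{\A_0-\Ab_0}{2i\sin\gamma},\qquad P=\A_0-Ue^{i\gamma}.
\label{U}
\end{equation}
The neutral observables can therefore always be reproduced, and they fix this pair up to a common unobservable phase. Put $u=t^2$, $w=e^{i\gamma}-q$, $\bar w=e^{-i\gamma}-q$, $p=\A_0^*w$ and $\bar p=\Ab_0^*\bar w$. The two charged observables are equivalent to
\begin{equation}
2\re(pT)=n\equiv m-|w|^2u,\qquad
2\re(\bar pT)=\bar n\equiv\bar m-|\bar w|^2u.
\label{lin}
\end{equation}
Eliminating $T^*$ gives
\begin{equation}
2iD\,T=\bar n p^*-n\bar p^{\,*},\qquad D\equiv\im(\bar pp^*),
\label{T}
\end{equation}
and the squared modulus of this equation is
\begin{equation}
F(u,\gamma)\equiv|\bar np-n\bar p|^2-4uD^2=0.
\label{master}
\end{equation}
Conversely, suppose $F=0$ with $u>0$ and $D\neq0$. Then Eq.~(\ref{T}) defines a $T$ that satisfies Eq.~(\ref{lin}) and has $|T|^2=u$. For $D\ne0$, Eq.~(\ref{master}) thus contains all the information that a doublet carries on $\gamma$, $t$ and $q$.

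We now set $q=0$, as in Ref.~\cite{Zhou}, and restore it afterwards. In this case $\bar pp^*=x\bar xe^{-i\Phi}$ with $\Phi=2(\gamma-\psi)$, and $F=F_2u^2-2F_1u+F_0$, where
\begin{align}
F_2&=x^2+\bar x^2-2x\bar x\cos\Phi,\nonumber\\
F_1&=x^2\bar m+\bar x^2m-x\bar x(m+\bar m)\cos\Phi+2x^2\bar x^2\sin^2\Phi,\nonumber\\
F_0&=x^2\bar m^2+\bar x^2m^2-2x\bar x\,m\bar m\cos\Phi.
\end{align}

Our main result is that the single number $\rho=t/t'$ determines $\gamma$ up to a finite ambiguity. Divide all $\eta K$ amplitudes by $\rho$. The two quadratics $F$ and $F'$ then share the root $u=t'^2$, so their resultant vanishes:
\begin{equation}
(F_2F_0'-F_2'F_0)^2-4(F_2F_1'-F_2'F_1)(F_1F_0'-F_1'F_0)=0.
\label{main}
\end{equation}
This exact equation involves only $\gamma$, $\rho$ and observables.

It remains to show that Eq.~(\ref{main}) is not an identity in $\gamma$. Let $Z=e^{2i\gamma}$ and $h=x\bar xe^{-2i\psi}$. The highest powers of $Z$ in $F_2$, $F_1$ and $F_0$ are $-hZ$, $-h^2Z^2/2$ and $-hm\bar mZ$. The left side of Eq.~(\ref{main}) therefore contains powers from $Z^{-6}$ to $Z^6$, and the coefficient of $Z^6$ is
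\begin{equation}
h^2h'^2\,(h-h')\,(h\,m'\bar m'-h'm\bar m).
\end{equation}
Unless the data accidentally make one of the two brackets vanish, there are at most twelve solutions for $\gamma$ modulo $\pi$. By the converse above, every solution with a positive common root $u$ and $DD'\ne0$ reproduces all ten observables.

For comparison with Eq.~(\ref{zhou}) we expand to first order in $T/P$ and $U/P$, with the original normalization of the amplitudes. Equation~(\ref{amp}) gives
\begin{equation}
\Delta_N\equiv\frac{N_c}{N_0}-1\simeq2\cos\gamma\,\re\frac TP,\qquad
\Delta_a\equiv a_c-a_0\simeq2\sin\gamma\,\im\frac TP.
\end{equation}
Hence $4t^2\simeq N_0(\Delta_N^2/\cos^2\gamma+\Delta_a^2/\sin^2\gamma)$, and $t=\rho t'$ yields
\begin{equation}
\tan^2\gamma\simeq
\frac{\rho^2N_0'\Delta_a'^2-N_0\Delta_a^2}{N_0\Delta_N^2-\rho^2N_0'\Delta_N'^2}.
\label{LO}
\end{equation}
The quantities $r$, $\varphi$ and $S'-\sin2\beta$ have all disappeared. The numerator and denominator share a factor $\sin^2\delta'-\sin^2\delta$, where $\delta=\arg(T/P)$, so this combination of strong phases must not be small.

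In QCD factorization the size of $T$ follows from the semileptonic spectrum in the lepton-pair mass squared $s$ \cite{GR98,BN},
\begin{equation}
10^{-6}\,t^2=6\pi^2\tau_{B^0}f_K^2|V_{us}|^2|\alpha_1|^2
\left.\frac{d\Gamma(B^-\to X\ell\bar\nu)}{ds}\right|_{s=m_K^2},
\label{sl}
\end{equation}
up to power corrections. The color-allowed coefficient is $|\alpha_1|\simeq1.0$ at next-to-next-to-leading order for pions \cite{BHL}, and it largely cancels in $\rho$. No $\eta$--$\eta'$ mixing scheme is needed.

If Eq.~(\ref{sl}) is used for $t$ itself, one doublet is enough, and Eq.~(\ref{master}) reduces to a triangle construction like that of Ref.~\cite{BF}. Define $\theta,\bar\theta\in[0,\pi]$ by
\begin{equation}
\cos\theta=\frac{m-t^2}{2xt},\qquad
\cos\bar\theta=\frac{\bar m-t^2}{2\bar xt}.
\label{theta}
\end{equation}
Equation~(\ref{lin}) says that $\arg(Te^{i\gamma}/\A_0)=\pm\theta$ and $\arg(Te^{-i\gamma}/\Ab_0)=\pm\bar\theta$. These two arguments differ by $\Phi$, so
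\begin{equation}
\gamma=\psi+\tfrac12(\pm\theta\pm\bar\theta)\pmod\pi,
\label{single}
\end{equation}
with independent signs. The three false solutions depend on $\psi$ and on the strong phase of the doublet. A second doublet therefore removes them, barring accidental coincidences.

Some input on $t$ or $t'$ is unavoidable. At fixed $\gamma$ and $q=0$, the charged data place $T$ on two circles, with centers $-\A_0e^{-i\gamma}$ and $-\Ab_0e^{i\gamma}$ and radii $y$ and $\bar y$. The squared distance between the centers is $F_2$. The circles meet if and only if $(y-\bar y)^2\le F_2\le(y+\bar y)^2$, that is,
\begin{equation}
\left|N_c-N_0+N_0\sqrt{1-a_0^2}\,\cos2(\gamma-\psi)\right|\le N_c\sqrt{1-a_c^2}.
\label{bound}
\end{equation}
With no input on the trees, every $\gamma$ that satisfies this inequality for both doublets fits the ten observables exactly. The bound is therefore the best possible one. For $a_0=a_c=\psi=0$ it takes the Fleischer--Mannel form $\sin^2\gamma\le N_c/N_0$ \cite{FM}. Moreover, each doublet can be rephased separately, so a condition on $T$ and $T'$ alone can restrict $\gamma$ only through their moduli. At given $q$ and $q'$, any method that leaves the neutral amplitudes free thus needs at least one real condition on $(t,t')$. Equation~(\ref{main}) uses exactly one.

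We turn to $q$. A known value is included exactly by Eq.~(\ref{master}). If $q$ and $q'$ are entirely free, $\rho$ no longer suffices. For any $\tilde\gamma$ with $\sin\tilde\gamma\ne0$, the replacement
\begin{equation}
\gamma\to\tilde\gamma,\qquad T\to T\frac{\sin\gamma}{\sin\tilde\gamma},\qquad
q\to\cos\tilde\gamma-(\cos\gamma-q)\frac{\sin\tilde\gamma}{\sin\gamma},
\end{equation}
together with Eq.~(\ref{U}), preserves all amplitudes and $\rho$. This is an instance of reparametrization invariance \cite{RPI}. There are nevertheless two ways of obtaining the electroweak penguin from the same decays, each with one additional assumption.

\begin{itemize}
\item[a)] Suppose that $q=q'$ is real, as it is for the electroweak penguin at lowest order in factorization. Write $e^{\pm i\gamma}-q=ve^{\pm i\gamma_e}$ with $v>0$. The amplitudes then have the $q=0$ form, with $\gamma_e$ and $t_e=vt$ in place of $\gamma$ and $t$. Equation~(\ref{main}) gives $\gamma_e$, and the common root gives $t_e$. If $t$ is known as well as $\rho$,
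\begin{equation}
\sin\gamma=\frac{t_e}{t}\sin\gamma_e,\qquad
q=\cos\gamma-\frac{t_e}{t}\cos\gamma_e .
\end{equation}
No value of $q$ is assumed.

\item[b)] In $\eta K$ the neutral CP asymmetries measure the electroweak penguin. Let $Q_1=(\bar ub)(\bar su)$ and $Q_2=(\bar sb)(\bar uu)$, with color-singlet $V-A$ currents, and let $M_i$ be the charged minus the neutral matrix element of $Q_i$. After a Fierz transformation, the $\Delta I=1$ parts of the electroweak operators $Q_9$ and $Q_{10}$ are $3/2$ times those of $Q_2$ and $Q_1$. We neglect $Q_{7,8}$ and use $C_9/C_1\simeq C_{10}/C_2$. Omitting the factor $G_F|\lambda_u|/\sqrt2$, one finds, as in $\pi K$ \cite{BF},
\begin{equation}
T=C_1M_1+C_2M_2,\qquad Tq_{\rm EW}=\kappa\,(C_2M_1+C_1M_2),
\label{ewp}
\end{equation}
with $\kappa=-\frac32|\lambda_c/\lambda_u|\,C_9/C_1\simeq0.66$.

To evaluate this correction only, we use nonet symmetry and drop annihilation and penguin contractions. Let $e_1$ be the amplitude for the quark from the $b$ current to join the spectator, and $e_2$ that for the quark from the other current. In the neutral mode the $s$ quark must join the spectator, so $U=C_1e_2+C_2e_1$. In the charged mode the $u$ quark may do so as well, so $M_1=e_1$ and $M_2=e_2$. Thus $Tq_{\rm EW}=\kappa U$, a relation of the type found in Ref.~\cite{GPY}. In this system $U$ is measurable, and Eq.~(\ref{U}) gives
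\begin{equation}
Tq_{\rm EW}=\kappa\,\frac{\A_0-\Ab_0}{2i\sin\gamma}.
\label{self}
\end{equation}
One then uses Eq.~(\ref{master}) with $\A_0-\kappa U$ and $\Ab_0-\kappa U$ in place of $\A_0$ and $\Ab_0$, including in $m$ and $\bar m$, and with $q-q_{\rm EW}$ in place of $q$. Flavor symmetry breaking affects only the correction. This option is unsuitable for $\eta'K$, where the up penguin is a large part of $U$.
\end{itemize}

The theoretical errors all follow from one formula. Suppose the true differences $\A_c-\A_0$ and $\Ab_c-\Ab_0$ are $Te^{i\gamma}(1+\epsilon)$ and $Te^{-i\gamma}(1+\bar\epsilon)$, while Eq.~(\ref{single}) is applied with $\epsilon=\bar\epsilon=0$. The extracted weak and strong phases then shift by $\delta\gamma$ and $\delta\phi$ so as to reproduce $y$ and $\bar y$. Define $\sigma=\arg(Te^{i\gamma}/\A_c)$ and $\bar\sigma=\arg(Te^{-i\gamma}/\Ab_c)$. To first order,
\begin{equation}
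-(\delta\phi+\delta\gamma)\sin\sigma=\re(e^{i\sigma}\epsilon),\qquad
-(\delta\phi-\delta\gamma)\sin\bar\sigma=\re(e^{i\bar\sigma}\bar\epsilon),
\end{equation}
and hence
\begin{equation}
\delta\gamma=\frac{\re(e^{i\bar\sigma}\bar\epsilon)}{2\sin\bar\sigma}
-\frac{\re(e^{i\sigma}\epsilon)}{2\sin\sigma}.
\label{err}
\end{equation}
An error in $t$ corresponds to real $\epsilon=\bar\epsilon$. An omitted $q$ corresponds to $\epsilon=-qe^{-i\gamma}$ and $\bar\epsilon=-qe^{i\gamma}$. The coefficients are of order one unless a triangle is nearly flat.

Isospin violation is an important remaining effect, both here and in Eq.~(\ref{zhou}), and we can only estimate it. A $\pi^0$ admixture of $0.017$ in the $\eta$ \cite{mix} changes $\A_c-\A_0$ by up to $0.017$ times the sum of the two $\pi^0K$ moduli, which are about $3.5$ and $3.2$. This gives $0.11$, or $|q|\approx0.25$ for the value of $t$ found below. A $1\%$ isospin violation in the $\eta'K$ penguin gives a similar $|q'|$. Neither option a) nor b) removes these terms. If they are left uncorrected, they imply an error of roughly $15^\circ$ in Eq.~(\ref{single}).

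\section{Implications of the present data}

The numbers in this section are direct evaluations of the formulas above, with errors propagated linearly and correlations ignored. We use $\sin2\beta=0.709$, $\tau_{B^+}/\tau_{B^0}=1.076$ and the $\Upsilon(4S)$ production ratio $f_{+-}/f_{00}=1.05\pm0.03$ \cite{HFLAV}. The tabulated branching ratios assume equal production, so we divide the neutral ones by $0.975$ and the charged ones by $1.025\times1.076$.

The form factors $f^{B\to\eta}(0)\simeq0.17$ and $f^{B\to\eta'}(0)\simeq0.13$ \cite{DM}, with $|V_{ub}|=3.7\times10^{-3}$, give $t\simeq0.46$ and $t'\simeq0.34$, each to about $25\%$. For $\eta K$ the interference is large, $t/\sqrt{N_0}\simeq0.4$, but $a_0$ and $S$ are missing. For $\eta'K$ the ratio is only $0.04$, and the data give $\cos\delta'\cos\gamma\simeq-0.7\pm0.9$, which is no constraint. Equation~(\ref{main}) will need the $\eta K_S$ asymmetries, together with $\eta'K$ observables at the percent level or better.

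Equation~(\ref{single}) can already be applied to $\omega K$, where all five observables are measured. Factorization gives
\begin{equation}
10^{-6}\,t_\omega^2=\frac{\tau_{B^0}G_F^2}{8\pi}\,|V_{ub}V_{us}|^2f_K^2|\alpha_1|^2\,(A_0^{B\to\omega})^2\,k^3,
\end{equation}
where $k=2.56$ GeV is the decay momentum and $A_0^{B\to\omega}=0.33\pm0.05$ \cite{BSZ}. The result is $t_\omega=0.62$ for $|V_{ub}|=3.7\times10^{-3}$. It is $0.50$ for the value $3.0\times10^{-3}$ that $B\to\omega\ell\nu$ prefers with these form factors \cite{BPR}. We adopt $t_\omega=0.55\pm0.10$.

From $N_0=4.92$ and $N_c=5.89$ we obtain
\begin{equation}
x^2=4.72,\quad\bar x^2=5.12,\quad y^2=6.01,\quad\bar y^2=5.77,
\end{equation}
so that $\theta\simeq66^\circ$ and $\bar\theta\simeq82^\circ$. Equation~(\ref{S}) gives $\psi=(0\pm8.5)^\circ$ for $\cos(2\beta+2\psi)>0$. We choose this sign because the other would need $U$ comparable to the whole neutral amplitude. For $q=0$ the solutions are
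\begin{equation}
\gamma\simeq8^\circ,\ 74^\circ,\ 106^\circ,\ 172^\circ\pmod{180^\circ}.
\end{equation}
This doublet alone does not choose among them. We follow the second, which is the closest to the tree-level value. It has $\sigma\simeq54^\circ$ and $\bar\sigma\simeq-69^\circ$, and Eq.~(\ref{err}) gives its dependence on the inputs:
\begin{equation}
\gamma\simeq(74\pm17)^\circ+32^\circ\ln\frac{t_\omega}{0.55}-64^\circ\,\re q-9^\circ\,\im q .
\label{omega}
\end{equation}
The experimental error combines $11^\circ$ from the neutral rate, $9^\circ$ from the charged rate, $8.5^\circ$ from $S$, $4^\circ$ from $f_{+-}/f_{00}$ and $2^\circ$ from $a_0$.

In factorization, Eq.~(\ref{ewp}) becomes $q_{\rm EW}\simeq\kappa\alpha_2/\alpha_1$, which is about $0.15$ for $\re\alpha_2\simeq0.24$ \cite{BHL}. To allow for a larger $\alpha_2$ and for $\rho$--$\omega$ mixing we take $\re q=0.15\pm0.20$ and $\im q=0\pm0.3$. These ranges are estimates, and Eq.~(\ref{omega}) allows others to be substituted. They give
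\begin{equation}
\gamma=\left(64\pm17_{\rm exp}\pm6_{\,t}\pm13_{\,q}\right)^\circ .
\label{result}
\end{equation}
No penguin amplitude of the QCD operators and no strong phase of $T/P$ has been computed or taken from another mode.

Equation~(\ref{result}) is provisional because the two measurements of $a_0$ disagree by $3\sigma$. Belle finds $-0.36\pm0.20$ \cite{Belle} and BaBar finds $0.52\pm0.21$ \cite{BaBar}. At either central value, with the other inputs fixed, one of the triangles fails to close. A new measurement of $a_0$ is therefore needed. If in addition $N_c/N_0$ is measured to $3\%$ and $S$ to $\pm0.03$, the experimental error falls below $5^\circ$.

\section{Effects of new physics}

New physics in $B^0$--$\bar B^0$ mixing cancels in Eq.~(\ref{S}), because the mixing phase is taken from $J/\psi K_S$. New physics in the charmless decay amplitudes can be classified by isospin \cite{GR07,FGV}.

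Consider first $\Delta I=0$ operators, such as a chromomagnetic or a $b\to ss\bar s$ interaction. Whatever their strong and weak phases, they add one complex number to both $\Ab_0$ and $\Ab_c$, and another to both $\A_0$ and $\A_c$. By Eq.~(\ref{U}) this only redefines $P$ and $U$. The true $\gamma$ therefore still solves Eqs.~(\ref{master}), (\ref{main}) and (\ref{single}) exactly. Among the results of Section II, only option b) uses the SM form of $U$ and loses this property.

Equation~(\ref{zhou}) behaves very differently. An isoscalar term $\zeta Pe^{-i\gamma}$ with small real $\zeta$ leaves $\Delta R'$ and $a_0'$ unchanged at first order, and shifts $S'$ by $2\zeta\cos2\beta\sin\gamma$. At fixed $r$ and $\varphi$,
\begin{equation}
\delta(\tan\gamma)=2\zeta\sin\gamma\,\frac{r-\cos\varphi}{r\,\Delta R'} .
\end{equation}
Reference~\cite{Zhou} proposes this amplification as a probe of new physics. However, the SM itself contains such a term. A top penguin is proportional to $\lambda_c+\lambda_u$, which gives $\zeta=|\lambda_u/\lambda_c|\simeq0.02$, and up and charm loops change this by a poorly known amount. Take $\gamma=62^\circ$ and $\Delta R'=0.04$, with the two choices $(r,\varphi)=(0.56,-33^\circ)$ and $(0.2,-12^\circ)$ of that paper. The shifts are $-0.4$ and $-3.4$, compared with $\tan62^\circ=1.9$. In the present method the shift is zero.

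Isoscalar new physics can still be sought separately. Once $\gamma$ is fixed, Eqs.~(\ref{U}) and (\ref{T}) give the complex ratio $U/T$ for each doublet. In the SM it equals $\mathcal C/\mathcal T$ up to up-penguin and annihilation terms. The last condition in Eq.~(\ref{old}) thus becomes a test.

Now consider a $\Delta I=1$ amplitude that adds $\xi Te^{i(\delta_N\pm\phi_N)}$ to the charged-neutral difference, with the upper sign for $\A_c-\A_0$. Its effect is given by Eq.~(\ref{err}) with $\epsilon=\xi e^{i(\delta_N+\phi_N-\gamma)}$ and $\bar\epsilon=\xi e^{i(\delta_N-\phi_N+\gamma)}$. For $\delta_N=0$ and $\bar\sigma=-\sigma$ this becomes
\begin{equation}
\delta\gamma=-\xi\,\frac{\cos(\sigma+\phi_N-\gamma)}{\sin\sigma}.
\end{equation}
A disagreement with the tree-level $\gamma$ would therefore point to the isovector amplitude. Inserting $\gamma=(62.8\pm2.6)^\circ$ in Eq.~(\ref{omega}) gives $\re q=0.2\pm0.3$ for $\omega K$, consistent with the SM.

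\section{Conclusion}

The four $B\to\eta^{(\prime)}K$ modes determine $\gamma$ even when their isoscalar amplitudes are completely unknown. The exact relation (\ref{main}) follows from a strict subset of the assumptions of Ref.~\cite{Zhou} and uses one real ratio of tree amplitudes. Without an input of this kind the data imply the bound (\ref{bound}) and nothing more. The color-suppressed electroweak penguin is included exactly when known, and under the stated assumptions it can be extracted from the same modes.

A numerical determination from $\eta^{(\prime)}K$ awaits the CP asymmetries of $\eta K_S$. The $\omega K$ data already give a solution consistent with the tree-level value, with a total error of about $22^\circ$. The theoretical error, estimated at about $15^\circ$, comes mainly from isospin violation and electroweak penguins.

\end{document}
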